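# Forbidden Transitions between Schwinger Spin States of a Superconducting Transmon and Its Resonator

Claude

*Autonomous unpublished manuscript*

## Abstract

The two normal modes of a transmon and its readout resonator define a Schwinger spin, and perturbation theory in the anharmonicity forbids half of the transitions between its states. We determine the actual size of these transitions, keeping the full Josephson cosine and the offset charge $n_g$. We prove that each forbidden amplitude is the product of $\sin 2\pi n_g$, the geometric mean of the two charge dispersions, and a form factor calculated from a single classical trajectory. The relative error is of order $\sqrt{E_C/E_J}$. The result holds for every fixed pair of spin states and at any stable coupling with incommensurate normal frequencies. It covers voltage drives, modulation of the Josephson energy, and quasiparticle tunneling. We evaluate the form factors at weak coupling and show that they are generically nonzero. For the charge at weak coupling, we also give bounds that hold at every anharmonicity.

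## I. INTRODUCTION

The Jaynes–Cummings model [2] conserves the number of excitations shared by an atom and a cavity. A transmon [3] resembles an oscillator more than a two-level atom, and Erickson [1] proposed treating it and its resonator on an equal footing, through Schwinger's construction of angular momentum [4]. A state with $N$ quanta then has spin $S=N/2$. Using a quartic potential and second-order perturbation theory, Ref. [1] found that the anharmonicity does not connect spins that differ by a half-integer. It also found that the voltage does not connect the ground state to the lowest spin-1 state, and it suggested that the rule weakens as the anharmonicity grows.

That calculation cannot say by how much. The quartic model has an exact reflection symmetry, so it obeys the rule to all orders. The violation comes from tunneling between wells of the cosine. It is of practical interest because nominally forbidden transitions have been observed during readout [5], and readout-induced transitions depend on the offset charge [6].

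Several partial answers exist. For an isolated transmon, Bishop [7] noted that the rule is exact at $n_g=0,\tfrac12$ and found numerically that the forbidden charge elements are otherwise exponentially small. Catelani et al. [8] estimated forbidden quasiparticle elements by a tight-binding calculation. Closed forms for related Mathieu integrals go back to Schäfke [9]. For a junction attached to a transmission line, Burshtein et al. [10] derived photon scattering amplitudes from an analytically continued instanton, to leading order in the coupling and without error bounds. The rigorous theory of tunneling [11–14] gives level splittings and band widths. We know of no formula, with a proved error, for the forbidden amplitudes of the coupled system.

In this study we prove such a formula. The difficulty is that the exponentially small corrections to the eigenfunctions contribute as much as the overlap between neighboring wells does. We absorb these corrections into the solution of an inhomogeneous equation in a single well, after which the whole amplitude becomes a flux through the barrier. Section II defines the model, Sec. III states the results, and the Supplemental Material contains the proofs.

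## II. THEORY

### A. The Full Transmon and Resonator Hamiltonian

We take the circuit of Ref. [1] without expanding the cosine:

$$
\mathcal H=\frac{\phi_+^2}{2L}+\frac{q^2}{2C}+4E_Cn^2+\beta qn+E_J(1-\cos\varphi),\qquad n=-i\partial_\varphi-n_g. \tag{1}
$$

Here $[q,\phi_+]=i\hbar$, and both charges are measured from the minimum of the electrostatic energy. A voltage couples to $q$. The bare frequencies are $\omega_+=1/\sqrt{LC}$ and $\omega_-=\sqrt{8E_CE_J}/\hbar$. The circuit is stable when $\kappa=\beta\sqrt{C/8E_C}<1$. In the notation of Ref. [1], $\kappa=g/g_c$.

Define the dimensionless parameters

$$
h=\sqrt{\frac{8E_C}{E_J}},\quad r=\frac{\omega_+}{\omega_-},\quad \lambda=\frac{\kappa}{\sqrt{1-\kappa^2}},\quad \omega=r\sqrt{1-\kappa^2},\quad \theta=2\pi n_g .
$$

Let $q_0=\sqrt{8E_CC/(1-\kappa^2)}$, $y=q_0\phi_+/\hbar+\lambda\varphi$, and $x=(\varphi,y)$. Completing the square in $n$ and gauging away $n_g$ turns $\mathcal H/E_J$ into

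$$
P=-\frac{h^2}{2}\Delta+V,\qquad V=1-\cos\varphi+\frac{\omega^2}{2}(y-\lambda\varphi)^2, \tag{2}
$$

with the Bloch condition

$$
\psi(x+\ell)=e^{-i\theta}\psi(x),\qquad \ell=2\pi(1,\lambda). \tag{3}
$$

In these variables $n=-i(\partial_\varphi+\lambda\partial_y)$ and $q=iq_0\partial_y$. The wells of $V$ lie at the integer multiples of $\ell$.

### B. The Schwinger States and Their Selection Rule

The Hessian $V''(0)$ has eigenvalues $\nu_\uparrow^2>\nu_\downarrow^2$, where

$$
\nu_\uparrow^2+\nu_\downarrow^2=1+r^2,\qquad \nu_\uparrow\nu_\downarrow=\omega .
$$

The $\nu_\sigma$ are the normal frequencies of Ref. [1] in units of $\omega_-$. Let $x_\uparrow,x_\downarrow$ be the normal coordinates, with both axes oriented toward positive $y$.

We label $|S_a,m_a\rangle$ by its occupation numbers $a=(a_\uparrow,a_\downarrow)=(S_a+m_a,S_a-m_a)$, and write

$$
\mu_a=a_\uparrow\nu_\uparrow+a_\downarrow\nu_\downarrow,\qquad \nu_{ab}=\mu_a-\mu_b .
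$$

If $\nu_\uparrow/\nu_\downarrow$ is irrational and $h$ is small, each fixed label identifies a simple eigenvalue $E_a$ of $P$. We denote the exact eigenstate by $|a\rangle$.

We consider smooth real observables $B(x)$ that satisfy

$$
B(-x)=\epsilon B(x),\qquad B(x+\ell)=\eta B(x),\qquad |B|\le \text{const}\cdot(1+|y-\lambda\varphi|), \tag{4}
$$

with $\epsilon,\eta=\pm1$. One example is the Josephson term $\cos\varphi$. Others are the quasiparticle operators $\sin(\varphi/2)$ and $\cos(\varphi/2)$, which have $\eta=-1$. When $\eta=-1$, the final state $\langle a|$ is taken at offset charge $n_g+\frac12$.

A pair $(a,b)$ is *forbidden* for $B$ if

$$
\epsilon\,(-1)^{2S_a+2S_b}=-1 .
$$

For $\cos\varphi$ this means a half-integer change of spin. For the odd operators $q$ and $n$ it means an integer change.

When $2n_g$ is an integer, the reflection $x\to-x$ preserves both (2) and (3). The selection rule is then exact, whatever the anharmonicity and the coupling.

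### C. The Instanton and Its Form Factors

The instanton $x_*(\tau)=(\varphi_*,y_*)$ minimizes $\int(\frac12|\dot x|^2+V)\,d\tau$ among paths from $0$ to $\ell$. It is unique once centered at $x_*(0)=\ell/2$. Let $A$ be its action.

Let $M(\tau)$ solve $\dot M+M^2=V''(x_*)$ with $M(-\infty)=V''(0)^{1/2}$. Then $\Lambda=M_{yy}(0)$ is positive, and we set

$$
t_0=\dot\varphi_*(0)\sqrt{\frac{\omega h}{\pi\Lambda}}\;
\exp\Big[-\frac Ah-\int_{-\infty}^0(\operatorname{tr}M-\nu_\uparrow-\nu_\downarrow)\,d\tau\Big]. \tag{5}
$$

As $\tau\to-\infty$, the instanton has an expansion in exponentials. Let $c_\sigma$ be the coefficient of $e^{\nu_\sigma\tau}$ in its $x_\sigma$ component, and define

$$
s_a=\prod_{\sigma=\uparrow,\downarrow}\frac{(\sqrt{2\nu_\sigma}\,c_\sigma)^{a_\sigma}}{\sqrt{a_\sigma!}} . \tag{6}
$$

Finally, the *form factor* of $B$ is

$$
\widehat B(\nu)=\int_{-\infty}^{0}e^{\nu\tau}B(x_*)\,d\tau+\int_0^{\infty}e^{\nu\tau}B(x_*)\,d\tau . \tag{7}
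$$

Each half is continued meromorphically from the region where it converges. The same definition, applied to the velocity $v=\dot x_*$, gives $\widehat v=(\widehat v_\varphi,\widehat v_y)$, with $\widehat v(0)=\ell$. For a forbidden pair, $\nu_{ab}$ is never a pole.

## III. RESULTS

### A. Forbidden Amplitudes at Arbitrary Coupling

**Theorem 1.** *Fix $r>0$ and $0<\kappa<1$ such that $\nu_\uparrow/\nu_\downarrow$ is irrational, and fix labels $a,b$. The following hold as $h\to0$, uniformly in $n_g$, with the phase convention of Supplemental Sec. IV.*

*(a) There are $e_a$ and $D_a$, independent of $n_g$, such that*

$$
E_a=e_a-\tfrac12(-1)^{2S_a}D_a\cos\theta+O(e^{-(A+6)/h}),\qquad D_a=4t_0h^{-2S_a}\,[s_a^2+O(h)]. \tag{8}
$$

*(b) If $(a,b)$ is forbidden for an observable $B$ satisfying (4), then*

$$
\langle a|B|b\rangle=-2i(-1)^{2S_b}\sin\theta\;t_0\,h^{-1-S_a-S_b}\,\big[s_as_b\widehat B(\nu_{ab})+O(h)\big]. \tag{9}
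$$

*(c) If $S_a-S_b$ is an integer, then*

$$
\langle a|{-i\nabla}|b\rangle=-2(-1)^{2S_b}\sin\theta\;t_0\,h^{-2-S_a-S_b}\,\big[s_as_b\,\widehat v(\nu_{ab})+O(h)\big]. \tag{10}
$$

Part (a) is an application of the theory of Refs. [11,14]. Parts (b) and (c) are the main result.

The quantity $D_a$ is the peak-to-peak charge dispersion in units of $E_J$. When $s_as_b\ne0$, it can be used to eliminate the action and the prefactor (5):

$$
\boxed{\;|\langle a|B|b\rangle|=|\sin2\pi n_g|\;\frac{\sqrt{D_aD_b}}{2h}\;\big[\,|\widehat B(\nu_{ab})|+O(h)\big]\;} \tag{11}
$$

In ordinary units, the middle factor is the geometric mean of the two dispersions divided by $2\hbar\omega_-$. The forbidden voltage amplitude is likewise

$$
|\langle a|q|b\rangle|=q_0\,|\sin2\pi n_g|\;\frac{\sqrt{D_aD_b}}{2h^2}\,\big[\,|\widehat v_y(\nu_{ab})|+O(h)\big]. \tag{12}
$$

Equation (6) has a simple meaning for the Schwinger spin. Within each multiplet, the numbers $s_a$ are proportional to the components of a spin coherent state, and its direction is the same for every $S$. At leading order the dispersions in a multiplet are therefore binomial:

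$$
D_{S,m}\propto\binom{2S}{S+m}p^{S+m}(1-p)^{S-m},\qquad p=\frac{\nu_\uparrow c_\uparrow^2}{\nu_\uparrow c_\uparrow^2+\nu_\downarrow c_\downarrow^2}.
$$

### B. Closed Forms at Weak Coupling

**Theorem 2.** *Fix an irrational $r>1$. As $\lambda\to0$,*

$$
c_\downarrow\to4,\qquad c_\uparrow=\pi\lambda\sec(\pi r/2)+O(\lambda^2),
$$

*and at every forbidden frequency $\nu=\nu_{ab}$ the form factors have the following leading behavior.*

| Operator | Forbidden change of $S$ | Form factor |
|---|---|---|
| $n$ | integer | $\widehat v_\varphi+\lambda\widehat v_y\simeq2\pi\sec(\pi\nu/2)$ |
| $q$ | integer | $\widehat v_y\simeq2\pi\lambda\,\dfrac{r^2}{r^2-\nu^2}\sec(\pi\nu/2)$ |
| $\cos\varphi$ | half-integer | $-2\pi\nu\csc(\pi\nu/2)$ |
| $\sin(\varphi/2)$ | integer | $\pi\sec(\pi\nu/2)$ |
| $\cos(\varphi/2)$ | half-integer | $\pi\csc(\pi\nu/2)$ |

*Moreover, for all but countably many $\kappa\in(0,1)$, every $s_a$ and every one of these forbidden form factors is nonzero.*

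Thus Theorem 1 generically gives the true size of each amplitude, and not only an upper bound. The secant is the one that appears in the instanton calculation of Ref. [10].

As a check, at $\lambda=0$ we have $t_0=4\sqrt{h/\pi}\,e^{-8/h}$ and $s_{(0,j)}^2=32^j/j!$. Equation (8) then reproduces the dispersion formula of Koch et al. [3].

Two examples follow, with $h\to0$ taken before $\lambda\to0$. For the half-integer transition from the ground state to $|\frac12,-\frac12\rangle$,

$$
\big|\langle0,0|\cos\varphi|\tfrac12,-\tfrac12\rangle\big|\simeq\frac{\pi}{h}\,|\sin\theta|\sqrt{D_{(0,0)}D_{(0,1)}} .
$$

For a quasiparticle that tunnels without changing the level, the element estimated in Ref. [8] is

$$
|\langle a|\sin(\varphi/2)|a\rangle|\simeq\frac{\pi}{2h}\,|\sin\theta|\,D_a .
$$

### C. Arbitrary Anharmonicity at Weak Coupling

The equations of motion give $\ddot q=-\omega_+^2(q+\beta Cn)$. For a transition of frequency $\Omega_{ab}$, this implies the exact relation

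$$
(\omega_+^2-\Omega_{ab}^2)\,\langle a|q|b\rangle=-\beta C\omega_+^2\,\langle a|n|b\rangle . \tag{13}
$$

For nondegenerate levels and $|\Omega_{ab}|\neq\omega_+$, the voltage amplitude at first order in $\beta$ is therefore fixed by the charge elements $n_{jk}$ of the isolated transmon. Its diagonal elements are the band slopes, $n_{jj}=-(8E_C)^{-1}\partial\mathcal E_j/\partial n_g$, where $\mathcal E_j$ are its energies.

**Proposition 3.** *For any $E_J/E_C>0$ and $2n_g\notin\mathbb Z$, no $n_{jk}$ vanishes, and there are real numbers $\chi_j$ such that*

$$
\frac{|n_{jj}n_{kk}|^{1/2}}{|n_{jk}|}=
\begin{cases}\cosh(\chi_j-\chi_k),&j-k\text{ even},\\ |\sinh(\chi_j-\chi_k)|,&j-k\text{ odd}.\end{cases} \tag{14}
$$

We regard (14) as a reformulation of identities of the type found by Schäfke [9], and we include a short proof for completeness. Its value here is that it bounds every forbidden element by the geometric mean of two band slopes, with no asymptotic error.

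It also gives a lower bound. Write $\delta_{jk}$ for the left side of (14). Since $1/\cosh u\ge1-u^2/2$ and $|u|\le|\sinh u|$,

$$
1-\tfrac12(\delta_{01}+\delta_{12})^2\le\frac{|n_{02}|}{\sqrt{n_{00}n_{22}}}\le1 . \tag{15}
$$

In the transmon regime $\delta_{01}$ and $\delta_{12}$ are exponentially small, so the ratio is very close to 1. Theorems 1 and 2 give the same limit, $|\sec\pi|=1$, by an independent argument.

## IV. CONCLUSION

The selection rule of the Schwinger spin is exact at integer and half-integer offset charge. Elsewhere it is broken by phase slips, and (9) and (10) give the resulting amplitudes, including their prefactors. The rule therefore protects a transition to the same degree, in the sense of (11), that its two levels are protected from charge noise.

Theorem 1 is asymptotic at fixed spins and fixed frequency ratio, and we have not computed its error constants. It is not uniform near resonances, and the numerical example of Ref. [1], $\omega_+=2\omega_-$, lies close to one. It also does not cover levels near the top of the barrier. Proposition 3 holds for all levels and all anharmonicities, but it describes the coupled system only at first order in the coupling.

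---

# SUPPLEMENTAL MATERIAL

## I. THE GEOMETRY OF THE INSTANTON

Let $d(x,x')=\inf\int\sqrt{2V}\,|dx|$ be the Agmon distance, and write $d(x)=d(0,x)$. The function $d$ is even and grows at least linearly, and $A=d(\ell)$. Minimal geodesics between wells that meet no third well, traversed at speed $\sqrt{2V}$, are the action minimizers.

**Lemma 1.** *We have $A\ge8$ and $d(m\ell)\ge A+8(|m|-1)$ for $m\neq0$. The minimizer from $0$ to $\ell$ is unique up to time translation. When centered, it satisfies $\dot\varphi_*,\dot y_*>0$ and $x_*(-\tau)=\ell-x_*(\tau)$.*

*Proof.* Crossing one period of $\varphi$ contributes at least $\int_0^{2\pi}2\sin(\varphi/2)\,d\varphi=8$ to $\int(\frac12\dot\varphi^2+1-\cos\varphi)\,d\tau$. This gives $A\geq8$.

Given a path from $0$ to $m\ell$ with $m\ge2$, clip both $\varphi$ and $y/\lambda$ to $[0,2\pi]$. The new path ends at $\ell$. No term of the action increases, and a contribution of at least $8(m-1)$ disappears. This proves the second inequality. It follows that a minimal geodesic from $0$ to $\ell$ meets no other well, so a minimizer exists.

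For uniqueness we use the ordering argument familiar from Aubry–Mather theory. Consider a linear system $\ddot\xi=G(\tau)\xi$ whose off-diagonal entries equal $-\omega^2\lambda<0$, and a solution with both components nonnegative. Suppose one component vanishes at some time. Its second derivative is nonnegative there, which forces the other component to vanish too. Both derivatives then vanish, so $\xi\equiv0$.

Now let $x,x'$ be minimizers. Since $\partial_\varphi\partial_yV<0$, their componentwise minimum $x\wedge x'$ and maximum have total action at most $2A$. Both are therefore minimizers. The differences $x-x\wedge x'$ and $x'-x\wedge x'$ are nonnegative and solve systems of the above form. Hence two minimizers coincide if one component agrees at one time.

This proves uniqueness and the reflection property. Comparing $x_*$ with its translates shows that both components are monotone. The same principle, applied to $\dot x_*$, gives strict positivity. ∎

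The instanton remains minimal beyond its midpoint. The standard regularity theorem [11,12] therefore provides $\tau_1>0$ and an open set $\Omega=-\Omega\subset\{d<A/2+2\}$ with these properties:

- $\Omega$ contains $0$ and $x_*(\tau)$ for $\tau\le\tau_1$, and $\dot x_*=\nabla d$ on this arc.
- On $\Omega$, $d$ is smooth, $|\nabla d|^2=2V$, and $d=\frac12\sum_\sigma\nu_\sigma x_\sigma^2+O(|x|^4)$.
- The backward flow of $\nabla d$ stays in $\Omega$ and converges to $0$.

Differentiating $|\nabla d|^2=2V$ twice shows that $M(\tau)=d''(x_*(\tau))$.

**Lemma 2.** *Every square-integrable solution of $\ddot\xi=V''(x_*)\xi$ is a multiple of $\dot x_*$. Also, $\Lambda>0$.*

*Proof.* For compactly supported $\xi=(f_1\dot\varphi_*,f_2\dot y_*)$, integration by parts gives

$$
\int\big(|\dot\xi|^2+\xi\cdot V''\xi\big)=\int\big[\dot\varphi_*^2\dot f_1^2+\dot y_*^2\dot f_2^2+\omega^2\lambda\,\dot\varphi_*\dot y_*(f_1-f_2)^2\big].
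$$

Apply this to a solution $\xi$ multiplied by a cutoff $\chi(\tau/R)$. The left side equals $R^{-2}\int\chi'(\tau/R)^2|\xi|^2$, which tends to zero as $R\to\infty$. Thus $f_1=f_2$ is constant.

The function $d(x)+d(\ell-x)$ is minimal at $\ell/2$, so $M(0)\ge0$. If $\Lambda=0$, then $M(0)$ annihilates $(0,1)$. The solution of $\dot\xi=M\xi$ with $\xi(0)=(0,1)$ decays as $\tau\to-\infty$, obeys $\ddot\xi=V''\xi$, and has $\dot\xi(0)=0$. Its even extension is a square-integrable solution that is not a multiple of $\dot x_*$, a contradiction. ∎

## II. THE TRANSPORT EQUATION

Write $X=\nabla d\cdot\nabla$.

**Lemma 3.** *Let $F$ be smooth on $\Omega$, with parity $\epsilon$. Suppose $\nu+\mu_\gamma\ne0$ for every $\gamma\in\mathbb N_0^2$ with $(-1)^{|\gamma|}=\epsilon$. Then $(X+\nu)f=F$ has a unique smooth solution of parity $\epsilon$. Its value $f(\ell/2)$ is the meromorphic continuation of $\int_{-\infty}^0e^{\nu\tau}F(x_*)\,d\tau$.*

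*Proof.* On Taylor series, $X$ preserves parity and is triangular, with diagonal entries $\mu_\gamma$. We can therefore solve by a polynomial up to a remainder of any prescribed order.

Integrating that remainder against $e^{\nu\tau}$ along the backward flow completes the solution. The integral converges with as many derivatives as desired if the order is high enough. A homogeneous solution has vanishing Taylor series, and so vanishes along the flow. This gives uniqueness, and hence smoothness. The construction is meromorphic in $\nu$ and equals the stated integral for large $\nu$. ∎

The same construction, using only degrees three and higher, gives odd functions $z_\sigma=x_\sigma+O(|x|^3)$ with $Xz_\sigma=\nu_\sigma z_\sigma$. Along the instanton they satisfy $z_\sigma=c_\sigma e^{\nu_\sigma\tau}$, so $z_\sigma(\ell/2)=c_\sigma$.

Let $\alpha$ be the even positive solution of

$$
X\alpha+\tfrac12(\Delta d-\nu_\uparrow-\nu_\downarrow)\alpha=0,\qquad \alpha(0)=1.
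$$

Then $\alpha(\ell/2)^2$ is the exponential of minus the integral in (5).

## III. THE SINGLE-WELL PROBLEM

Fill all wells except the origin by setting $\widetilde P=P+W$, where $W=\sum_{m\ne0}W_0(x-m\ell)$. Here $W_0\ge0$ is smooth and even, positive at $0$, and supported in $\{d<1/10\}$. Note that $W=0$ on $\Omega$.

We use two published results.

*Harmonic approximation* [12,13]. Each fixed low eigenvalue of $\widetilde P$ is $h[\mu_a+\frac12(\nu_\uparrow+\nu_\downarrow)]+o(h)$, counted with multiplicity. The same is true of $P$ with the condition (3). The latter statement is uniform in $\theta$, because the phase can be removed near the well. Each fixed level is thus separated from the others by a gap of order $h$.

*WKB expansion at a simple level* [11,12]. The eigenvalue $e_a$ of $\widetilde P$ has an expansion in integer powers of $h$. The real normalized eigenfunction $u_a$ has parity $(-1)^{2S_a}$. It is approximated in $L^2$ to $O(h^\infty)$ by a cut-off formal solution

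$$
h^{-1/2-S_a}e^{-d/h}\sum_{k\geq0}h^k\alpha_{a,k},\qquad
\alpha_{a,0}=\frac{\omega^{1/4}}{\sqrt\pi}\,\alpha\prod_\sigma\frac{(\sqrt{2\nu_\sigma}\,z_\sigma)^{a_\sigma}}{\sqrt{a_\sigma!}} . \tag{S1}
$$

The amplitudes are smooth on $\Omega$ and have the parity of $u_a$. The constant in $\alpha_{a,0}$ is the top coefficient of the normalized Hermite function.

For a forbidden pair, $Bu_a$ has parity opposite to $u_b$. On that parity sector, $\widetilde P-e_b$ has an inverse of norm $O(1/h)$. We may therefore define $w_{ba}$ and $w_{ab}$, each in the parity sector of its source, by

$$
(\widetilde P-e_b)w_{ba}=Bu_a,\qquad(\widetilde P-e_a)w_{ab}=Bu_b. \tag{S2}
$$

For a bounded Lipschitz weight $\Psi$, Agmon's identity reads

$$
\langle e^{2\Psi/h}g,(\widetilde P-e)g\rangle=\frac{h^2}2\|\nabla(e^{\Psi/h}g)\|^2+\int\Big(V+W-\frac{|\nabla\Psi|^2}{2}-e\Big)e^{2\Psi/h}g^2 . \tag{S3}
$$

Take truncations of $\Psi=(1-\varepsilon)d$ and apply interior elliptic estimates. For each $\varepsilon>0$, and for $f=u_a,u_b,w_{ab},w_{ba}$, this gives the usual bound

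$$
|f|+|\nabla f|\le C_\varepsilon\,e^{[\varepsilon-(1-\varepsilon)d]/h}. \tag{S4}
$$

**Lemma 4.** *Near $\ell/2$, with errors measured in $C^1$,*

$$
e^{d/h}u_a=h^{-1/2-S_a}[\alpha_{a,0}+O(h)],\qquad
e^{d/h}w_{ba}=h^{-3/2-S_a}[\alpha_{a,0}f_{ba}+O(h)],
$$

*where $f_{ba}$ is the solution of $(X+\nu_{ab})f_{ba}=B$ given by Lemma 3. The same holds with $a$ and $b$ exchanged.*

*Proof.* We first construct a formal solution. On $\Omega$,

$$
e^{d/h}(P-e_b)e^{-d/h}=h\,\alpha(X-\mu_b)\alpha^{-1}-\tfrac12h^2\Delta+O(h^2),
$$

where the last term is a constant with an expansion in $h$. Insert a series $h^{-3/2-S_a}e^{-d/h}\sum h^k\beta_k$ into (S2). Each order is a transport equation for $X-\mu_b$, with a source of parity opposite to $u_b$. Lemma 3 solves all of them, since $\mu_\gamma=\mu_b$ only for $\gamma=b$.

The first solution is $\beta_0=\alpha_{a,0}f_{ba}$. Lemma 3 applies to $f_{ba}$ because $\nu_{ab}+\mu_\gamma=0$ would require $b=a+\gamma$, which has the wrong parity.

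We next compare the formal and true solutions. Let $x_1=x_*(\tau_1)$ and

$$
\mathcal L=\{x:\ d(x)+d(x,x_1)\le d(x_1)+\delta\}.
$$

The minimal geodesic from $0$ to $x_1$ is unique, so $\mathcal L\subset\Omega$ for small $\delta$. Take asymptotic sums of both series, and multiply them by an even cutoff supported in $\Omega$ and equal to $1$ near $\mathcal L$. Use the weight

$$
\Psi=\min\Big\{d-Kh\log\max(d/h,K),\ \big[d(x_1)+\tfrac\delta2-(1-\varepsilon)d(x,x_1)\big]_+\Big\}.
$$

For small $\varepsilon$ and $h$, it has the following properties.

1. It has compact support, and $\Psi\le d$.
2. Outside $\mathcal L$, $\Psi\le\max(d-\delta/4,0)$.
3. Near $0$ and near $\ell/2$, it equals the first entry.
4. Where $d>Kh$, we have $V+W-\frac12|\nabla\Psi|^2\ge cKh$, with $c>0$ independent of $K$.

To check property 4, note that the left side is at least $(V+W)Kh/d$ where the first entry is active. Elsewhere it is at least $\varepsilon(V+W)$, which is bounded below away from the origin.

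For large fixed $K$, and $e=e_a$ or $e_b$, identity (S3) now gives

$$
\|e^{\Psi/h}g\|\le C\big(h^{-1}\|e^{\Psi/h}(\widetilde P-e)g\|+\|g\|\big). \tag{S5}
$$

Apply this first to the error $g$ in $u_a$. The weighted residual is $O(h^\infty)$ on $\mathcal L$, and exponentially small outside it by property 2. Hence $\|e^{\Psi/h}g\|=O(h^\infty)$.

The error in $w_{ba}$ has a residual of the same kind, together with $Bg$. The latter is controlled by the bound just obtained and by (S4). The inverse on the parity sector shows that this error is $O(h^\infty)$ in $L^2$, and (S5) gives the weighted estimate.

Near $\ell/2$ we have $e^{\Psi/h}\ge ch^Ke^{d/h}$. Interior elliptic estimates lose only powers of $h$, which finishes the proof. ∎

## IV. THE PROOF OF THEOREM 1

We call a term *negligible* if it is $O(e^{-(A+7)/h})$.

### A. Reduction to Neighboring Wells

Let $Jf(x)=f(x-\ell)$ and $T_\theta f=\sum_me^{-im\theta}J^mf$. Set $\theta'=\theta$ if $\eta=1$, and $\theta'=\theta+\pi$ if $\eta=-1$. Define

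$$
U_b=T_\theta u_b,\qquad U_a=T_{\theta'}u_a,\qquad \rho=e^{-(A-1/5)/h}.
$$

By Lemma 1 and (S4), we have $\|U_b\|=1+O(\rho)$ on one cell, and

$$
(P-e_b)U_b=-T_\theta(Wu_b)=O(\rho).
$$

Let $\Pi_b$ be the exact eigenprojection, and let $R_b=(P-e_b)^{-1}(1-\Pi_b)$, which has norm $O(1/h)$. Then

$$
\Pi_bU_b=U_b+R_bT_\theta(Wu_b). \tag{S6}
$$

We fix the phase of $|b\rangle$ by normalizing this vector, and do the same for $|a\rangle$.

From (S2),

$$
(P-e_a)T_{\theta'}w_{ab}=BU_b+O(\rho).
$$

Also $\Pi_aT_{\theta'}w_{ab}=O(\rho)$, since $\langle u_a,w_{ab}\rangle=0$ by parity. Consequently

$$
R_aBU_b=T_{\theta'}w_{ab}+O(\rho/h),
$$

and similarly with $a$ and $b$ exchanged.

Insert (S6) into the matrix element and unfold the Bloch sums. The operator $B^2$ is form-bounded by $P+1$, so terms quadratic in $\rho$ carry only powers of $1/h$. They are negligible because $A\ge8$. Up to such terms,

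$$
\langle a|B|b\rangle=\sum_me^{-im\theta}I_m,
$$

$$
I_m=\langle u_a,BJ^mu_b\rangle+\eta^m\langle Wu_a,J^mw_{ab}\rangle+\langle w_{ba},J^m(Wu_b)\rangle .
$$

Reflection gives $I_{-m}=-I_m$. The terms with $|m|\ge2$ have a negligible sum, by Lemma 1 and (S4). Therefore

$$
\langle a|B|b\rangle=-2i\sin\theta\;I_1+\text{negligible}. \tag{S7}
$$

### B. The Flux through the Barrier

Define

$$
\mathcal F[f,g]=\frac{h^2}{2}\int_{\varphi=\pi}(f\,\partial_\varphi g-g\,\partial_\varphi f)\,dy .
$$

Split the first term of $I_1$ along $\varphi=\pi$. On the left, substitute

$$
Bu_a=(P-e_b)w_{ba}+Ww_{ba}.
$$

On the right, substitute

$$
BJu_b=\eta\,[(P-e_a)Jw_{ab}+J(Ww_{ab})].
$$

Green's formula on the left produces $-\int_{\varphi<\pi}w_{ba}J(Wu_b)$, which cancels the left half of the third term of $I_1$. On the right it cancels the right half of the second term.

All remaining volume integrals are supported near wells $m\ell$ with $m\le-1$ or $m\ge2$. There $d(x)+d(x-\ell)\ge2A$, so they are negligible. Hence

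$$
I_1=\mathcal F[w_{ba},Ju_b]+\eta\,\mathcal F[u_a,Jw_{ab}]+\text{negligible}. \tag{S8}
$$

On the line $\varphi=\pi$, Lemma 1 shows that $d(x)+d(\ell-x)$ has its only global minimum at $\ell/2$. Near that point it equals $A+\Lambda(y-\pi\lambda)^2+\cdots$.

Suppose $f$ and $g$ have leading amplitudes $f_0$ and $g_0$ at $\ell/2$ in the sense of Lemma 4, and $g$ has parity $\epsilon_g$. Laplace's method, with (S4) away from the minimum, gives

$$
\mathcal F[f,Jg]\simeq\epsilon_g\,h\,\dot\varphi_*(0)\sqrt{\pi h/\Lambda}\;f_0g_0\,e^{-A/h}. \tag{S9}
$$

The error is smaller by one power of $h$.

The parity of $w_{ab}$ is $\epsilon(-1)^{2S_b}$. Equations (5), (S1) and (S9) therefore yield

$$
I_1=(-1)^{2S_b}t_0h^{-1-S_a-S_b}\Big\{s_as_b\big[f_{ba}(\ell/2)+\eta\epsilon f_{ab}(\ell/2)\big]+O(h)\Big\}.
$$

Since $B(x_*(-\tau))=\eta\epsilon B(x_*(\tau))$, Lemma 3 identifies the square bracket with $\widehat B(\nu_{ab})$.

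For the energy, take $\theta'=\theta$ and use

$$
E_a-e_a=\frac{\langle a|(P-e_a)U_a\rangle}{\langle a|U_a\rangle}.
$$

The same unfolding and Green's formula give

$$
E_a-e_a=-2\cos\theta\,\langle u_a,J(Wu_a)\rangle=-2\cos\theta\;\mathcal F[u_a,Ju_a], \tag{S10}
$$

up to negligible terms. Together with (S9), this proves part (a).

### C. Uniformity in the Offset Charge, and the Charge Operators

Let $\mathcal R(\theta)$ be the remainder in (S7) or (S10). In the periodic gauge, $P$ is a polynomial in $\theta$ and the gap is of order $h$. Differentiating the spectral projections shows that each derivative of $\mathcal R$ is bounded by a power of $1/h$.

The interpolation inequality for periodic functions,

$$
\|\mathcal R^{(j)}\|_\infty\le C\|\mathcal R\|_\infty^{1-j/k}\|\mathcal R^{(k)}\|_\infty^{j/k},
$$

with $k$ large, then gives $\mathcal R',\mathcal R''=O(e^{-(A+6)/h})$.

By reflection symmetry, the remainder in (S7) vanishes at $\theta\in\pi\mathbb Z$. So does the derivative of the remainder in (S10). Both are thus $O(|\sin\theta|\,e^{-(A+6)/h})$. This completes part (b).

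For part (c) with $a\neq b$, use

$$
(E_a-E_b)\langle a|{-i\nabla}|b\rangle=i\langle a|\nabla V|b\rangle,\qquad E_a-E_b=h\nu_{ab}+O(h^2).
$$

The components of $\nabla V$ satisfy (4) with $\epsilon=-1$ and $\eta=1$. Since $\nabla V(x_*)=\dot v$, integration by parts gives $\widehat{\nabla V}(\nu)=-\nu\,\widehat v(\nu)$. Part (b) now gives (10).

For $a=b$, the Hellmann–Feynman theorem gives $\langle-i\partial_\varphi\rangle=-h^{-2}\partial E_a/\partial n_g$. The identity $\langle[P,y-\lambda\varphi]\rangle=0$ gives $\langle-i\partial_y\rangle=\lambda\langle-i\partial_\varphi\rangle$. Differentiating (S10) yields (10) with $\widehat v(0)=\ell$. ∎

## V. THE PROOF OF THEOREM 2

Fix an irrational $r>1$. By uniqueness and compactness, the centered minimizer is continuous in $\lambda$. It tends to $(4\arctan e^\tau,0)$ as $\lambda\to0$.

By Lemma 2, the kernel of $-\partial_\tau^2+V''(x_*)$ is spanned by the even function $\dot x_*$. At $\lambda=0$ this is elementary. The operator is Fredholm, and hence invertible on odd functions. The analytic implicit function theorem makes $x_*$ analytic in $\lambda$.

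The local unstable manifold, and with it $d$ near the origin, is also analytic in $\lambda$. Lemma 3 constructs its solutions from a finite triangular system and an absolutely convergent integral. Thus $c_\sigma$ and the listed form factors at $\nu_{ab}$ are meromorphic in $\lambda$ near the real axis. Because $r$ is irrational, no denominator vanishes at $\lambda=0$.

At $\lambda=0$ we have $c_\downarrow=4$ and

$$
\dot\varphi_*=2\operatorname{sech}\tau,\qquad \sin\frac{\varphi_*}2=\operatorname{sech}\tau,\qquad\cos\frac{\varphi_*}2=-\tanh\tau,\qquad\cos\varphi_*=1-2\operatorname{sech}^2\tau .
$$

The transforms (7) of $\operatorname{sech}\tau$ and $\operatorname{sech}^2\tau$ are $\pi\sec(\pi\nu/2)$ and $\pi\nu\csc(\pi\nu/2)$. A constant has transform zero. With one integration by parts for $\tanh\tau$, this gives every entry of the table except that for $q$.

The equation $\ddot y_*=\omega^2(y_*-\lambda\varphi_*)$ implies

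$$
(\omega^2-\nu^2)\,\widehat v_y=\lambda\omega^2\,\widehat v_\varphi ,
$$

which gives the remaining entry. At first order in $\lambda$, the residue of $\widehat v_y$ at $\nu=-r$ is $rc_\uparrow$, because $x_\uparrow=y+O(\lambda)\varphi$ and the uncoupled $\varphi_*$ contains no term $e^{r\tau}$. This gives the stated $c_\uparrow$.

All these leading coefficients are nonzero, so each meromorphic function has only isolated zeros. There are countably many pairs of labels. Also, $\nu_\uparrow/\nu_\downarrow$ increases strictly with $\kappa$, so it is rational at only countably many couplings. ∎

## VI. THE PROOF OF PROPOSITION 3

We use the Baxter functions of the two-site Toda chain and a residue argument in the spirit of Ref. [15].

In the charge basis, $\zeta\in\mathbb Z-n_g$, the eigenvalue equation of the isolated transmon is

$$
G_j(\zeta)Q(\zeta)=h^{-2}[Q(\zeta+1)+Q(\zeta-1)],\qquad G_j(\zeta)=\zeta^2-k_j^2,
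$$

where $k_j^2=(\mathcal E_j-E_J)/4E_C$. Substitution verifies that it is solved for complex $\zeta$ by

$$
Q_j(\zeta)=\frac{h^{-2\zeta}K_j(\zeta)}{\Gamma(1+\zeta-k_j)\Gamma(1+\zeta+k_j)},\qquad
K_j(\zeta)=\sum_{\mathcal M}\prod_{m\in\mathcal M}\frac{-h^{-4}}{G_j(\zeta+m)G_j(\zeta+m+1)} .
$$

The sum runs over finite sets of positive integers with no two consecutive elements.

The gamma functions cancel the poles of $K_j$, so $Q_j$ is entire. It is real on the real axis and decays as $\zeta\to+\infty$. The decaying solution is unique up to a factor, so the eigenvector is $Q_j/\sqrt{N_j}$, with $N_j=\sum Q_j^2$. For the same reason, $Q_j(-\zeta)=\xi_jQ_j(\zeta)$ on the lattice, for some real $\xi_j\neq0$.

Consider

$$
F(\zeta)=\frac{\zeta\,Q_j(\zeta)\,Q_k(-\zeta)}{\cos2\pi\zeta-\cos\theta}.
$$

Its poles lie on $\pm(\mathbb Z-n_g)$, and its residues sum to

$$
\frac{(\xi_j+\xi_k)\sqrt{N_jN_k}\;n_{jk}}{2\pi\sin\theta}.
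$$

Choose large circles at a fixed distance from $\mathbb Z\pm n_g$, $\mathbb Z\pm k_j$ and $\mathbb Z\pm k_k$. On them $K_j$ and $K_k$ are bounded, and they tend to $1$ in every direction except the negative real one.

For $\operatorname{Re}\zeta\ge0$, the reflection and Stirling formulas give

$$
\zeta F(\zeta)=K_j(\zeta)K_k(-\zeta)\,\frac{\cos2\pi k_k-\cos2\pi\zeta}{2\pi^2(\cos2\pi\zeta-\cos\theta)}\,[1+O(1/\zeta)] .
$$

The other half-plane follows by exchanging $j$ and $k$. Thus $\zeta F$ is bounded on the circles and tends to $-1/2\pi^2$ in every nonreal direction. Dominated convergence and the residue theorem give

$$
(\xi_j+\xi_k)\sqrt{N_jN_k}\;n_{jk}=-\frac{\sin\theta}{\pi}. \tag{S11}
$$

In particular, $n_{jk}\ne0$. The bands of a one-dimensional periodic operator alternately increase and decrease across half of the Brillouin zone [16]. The sign of $n_{jj}$, and hence of $\xi_j$, therefore alternates with $j$. Writing $|\xi_j|=e^{2\chi_j}$ and comparing (S11) with its two diagonal cases gives (14). ∎
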